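\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\id}{\operatorname{inj.dim}}
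\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\md}{\mbox{-}{\rm mod}}
\newcommand{\Md}{\mbox{-}{\rm Mod}}
\newcommand{\wD}{\widetilde{\mathcal D}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title[Weakly crepant categorical resolutions]{Weakly crepant categorical resolutions \\ for all Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bounded derived category of every Gorenstein Artin
algebra $A$ has a weakly crepant categorical resolution which is an
admissible subcategory of $D^b(B\md)$, for a quasi-hereditary Artin
algebra $B$. Over a perfect field this is a weakly crepant resolution
in the original sense of Kuznetsov. Conversely, if $A$ and $A^{op}$
have such resolutions, then $A$ is Gorenstein. If $\id {}_AA\le 2$,
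one can take the whole of $D^b(B\md)$, and for quasi-hereditary $B$
the bound $2$ is sharp. We also treat $D^b(A\Md)$.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}
A. Bondal and D. Orlov [BO] and A. Kuznetsov [Kuz] proposed to resolve
a singular variety by a smooth triangulated category. Such a
resolution is weakly crepant if the pull-back of perfect complexes is
adjoint to the push-forward on both sides. P. Zhang [Z] studied these
notions for an Artin algebra $A$. His main theorem [Z, Theorem 3]
resolves $D^b(A\md)$ when some module $T$ of finite injective
dimension has only finitely many indecomposables in $^\perp T$. It
gives weakly crepant resolutions of $D^b(A\md)$ and $D^b(A\Md)$ when
$A$ is Gorenstein and CM-finite.

R. Hafezi and M. H. Keshavarz [HK] then showed, using a construction
of M. Auslander [A], that $D^b(A\md)$ has a categorical resolution for
every Artin algebra $A$, and that it is weakly crepant if $A$ is
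self-injective. Recently N. Hanihara [Han] constructed connective
resolutions, which are counterparts of the push-forward functor, for
all proper connective dg algebras. As far as we know, the CM-finite
and the self-injective cases are the only general existence results
for weakly crepant resolutions of Artin algebras. Here we treat all
Gorenstein algebras.

\subsection{}
We have to say which categories may serve as resolutions. In [Z] a
smooth category is the whole bounded derived category of a suitable
abelian category, of any size. With that convention the arguments of
[Z] already apply to every Gorenstein algebra, but outside the
CM-finite case the resulting category has a Grothendieck group of
infinite rank (Remark \ref{big}). The real problem is to find a
resolution of finite size. In [Kuz] a resolution is an admissible
subcategory of the derived category of a smooth variety. Accordingly,
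we call a resolution of $D^b(A\md)$ {\it finite} if it is an
admissible subcategory of $D^b(B\md)$, where $B$ is an Artin algebra
of finite global dimension.

The idea of reaching crepancy by passing to an admissible subcategory
of a non-crepant resolution is due to Kuznetsov [Kuz]; see also R.
Abuaf [Ab]. They need hypotheses on the geometry of the resolution. For
Artin algebras we show that a suitable resolution can always be built.
There are two ingredients.

\subsection{}
The first is a relative form of O. Iyama's finiteness theorem [I1],
which is the case $\cX=\Lambda\md$ below. The proof adapts his
argument, as presented by C. M. Ringel [Rin].

\medskip
\noindent{\bf Theorem 1.} {\it Let $\Lambda$ be an Artin algebra and
$\cX$ an additive subcategory of $\Lambda\md$ closed under kernels.
Then each $X\in\cX$ is a direct summand of some $M\in\cX$ such that
$(\End_\Lambda M)^{op}$ is quasi-hereditary, of global dimension at
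most the length of $X$.}
\medskip

This applies to $^\perp T$ whenever $\id T\le2$, without any
finiteness assumption on $^\perp T$.

\subsection{}
The second ingredient handles arbitrary self-injective dimension. Let
$\Mor(A)$ be the category of maps $X=(X_1\to X_2)$ in $A\md$, and put
$a(Y)=(0\to Y)$ and $b(Y)=(Y\xrightarrow{1}Y)$. We push forward by
$X\mapsto X_2$. If $A\to I$ is a finite injective resolution, then the
failure of crepancy is measured by the cone of $a(A)\to b(I)$. We want
to kill this cone without losing finiteness. To do so we place it in a
subcategory $\cS$ which is killed by the push-forward and whose
equivalence class we can prescribe.

\medskip
\noindent{\bf Theorem 2.} {\it Let $A$ be Gorenstein, and $U\in A\md$
with $D(A_A)\in\add U$. There are an object $C\in\Mor(A)$ having
$a(A)$ as a direct summand, and a triangulated subcategory $\cS$ of
$K^b(\add C)$, such that $\cS\cong K^b(\add U)$,
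$\Hom(a(A),\cS)=0$, and
$$\Hom_{K^b(\Mor(A))}(X,a(A))\cong\Hom_{D^b(A\md)}(X_2,A)
\quad\text{whenever }\Hom(X,\cS)=0.$$}

We then use Iyama's theorem twice. We first choose $U$ so that $\cS$
is generated by an exceptional sequence. After that we enlarge $C$ to
an object with a quasi-hereditary endomorphism algebra $B$. The
resolution is the left orthogonal of $\cS$ in $D^b(B\md)$.

\subsection{}
The outcome is as follows (Theorems \ref{main}, \ref{converse} and
\ref{dimtwo}).

\medskip
\noindent{\bf Theorem 3.} {\it Let $A$ be an Artin algebra.

\smallskip
$(i)$ If $A$ is Gorenstein, then there is a quasi-hereditary Artin
algebra $B$ such that an admissible subcategory $\wD$ of $D^b(B\md)$
is a weakly crepant categorical resolution of $D^b(A\md)$, and an
admissible subcategory of $D^b(B\Md)$ is a weakly crepant categorical
resolution of $D^b(A\Md)$.

\smallskip
$(ii)$ $A$ is Gorenstein if and only if both $D^b(A\md)$ and
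$D^b(A^{op}\md)$ have finite weakly crepant categorical resolutions.

\smallskip
$(iii)$ If $\id{}_AA\le2$, then there is a generator $M\in{}^\perp A$
such that $B=(\End_AM)^{op}$ is quasi-hereditary, and $D^b(B\md)$ and
$D^b(B\Md)$ are weakly crepant categorical resolutions of $D^b(A\md)$
and $D^b(A\Md)$, respectively.}
\medskip

The category $\wD$ in $(i)$ is the bounded derived category of a
proper connective dg algebra of finite global dimension (Proposition
\ref{dg}), which takes the place of the relative Auslander algebra in
[Z]. Over a perfect field, $\wD$ is admissible in the derived category
of a smooth projective scheme (Corollary \ref{geom}).

Statement $(iii)$ fails for $\id{}_AA=3$, so with $B$ quasi-hereditary
the passage to a subcategory in $(i)$ cannot be avoided (Example
\ref{sharp}). We do not decide whether every Gorenstein algebra with
$\id{}_AA\ge3$ has a weakly crepant resolution by the whole derived
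category of some other Artin algebra of finite global dimension, which
is the form of resolution considered in [HK].

\subsection{}
Definitions and quoted results are collected in \S2. In \S3 we give a
criterion for an admissible subcategory to be a weakly crepant
resolution. Theorems 1, 2 and 3 are proved in \S4, \S5 and \S6,
respectively.

\section{\bf Preliminaries}

\subsection{Conventions}
Algebras are Artin algebras over a commutative artinian ring $R$, and
$D$ is the usual duality. We write $A\Md$ for the category of left
$A$-modules and $A\md$ for the finitely generated ones. Subcategories
are full and closed under isomorphisms. For an object $M$, $\add M$
consists of the summands of finite direct sums of copies of $M$. For
$T\in A\md$ put
$$^\perp T=\{X\in A\md\mid \Ext^i_A(X,T)=0\ \text{for all } i\ge1\}.$$
If $B=(\End_AM)^{op}$ has finite global dimension, then $\Hom_A(M,-)$
induces a triangle-equivalence
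\begin{equation}\label{proj}
K^b(\add M)\cong D^b(B\md).
\end{equation}

\subsection{Admissible subcategories}
Let $\cU,\cV$ be triangulated subcategories of a triangulated category
$\cT$ with $\Hom(\cU,\cV)=0$. The objects $X$ which fit into a triangle
$X'\to X\to X''\to X'[1]$ with $X'\in\cU$ and $X''\in\cV$ form a
triangulated subcategory. If it is all of $\cT$, we call $(\cU,\cV)$ a
{\it decomposition} of $\cT$. In this case $\cV$ is the right
orthogonal $\cU^\perp$ of $\cU$, and $\cU$ is the left orthogonal
$^\perp\cV$ of $\cV$. Both are thick, and $\cU\to\cT/\cV$ is an
equivalence. A triangulated subcategory $\cU$ is {\it admissible} if
$(\cU,\cU^\perp)$ and $({}^\perp\cU,\cU)$ are both decompositions.

An $R$-linear triangulated category is {\it Ext-finite} if
$\bigoplus_n\Hom(X,Y[n])$ has finite length for all $X,Y$. An object
$\Delta$ is {\it exceptional} if $\End\Delta$ is a division ring and
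$\Hom(\Delta,\Delta[n])=0$ for $n\ne0$. Exceptional objects
$\Delta_1,\dots,\Delta_r$ form an {\it exceptional sequence} if
$\Hom(\Delta_j,\Delta_i[n])=0$ for $j>i$ and all $n$. A
quasi-hereditary algebra has finite global dimension, and its standard
modules form an exceptional sequence which generates its bounded
derived category (see [DR1], [DR2]). The next lemma goes back to
Bondal [Bon].

\begin{lem}\label{adm}
Let $\cT$ be Ext-finite, and $\cS$ the triangulated subcategory
generated by an exceptional sequence. Then $\cS$ is admissible. If
$\cT=D^b(B\md)$ with $\gl B<\infty$, then $^\perp\cS$ is also
admissible.
\end{lem}

\pf Let $\Delta$ be exceptional and $X\in\cT$. Bases of the spaces
$\Hom(\Delta[n],X)$ over $\End\Delta$ give a map from a finite sum of
shifts of $\Delta$ to $X$, whose cone is right orthogonal to all
shifts of $\Delta$. Doing this successively for
$\Delta_r,\dots,\Delta_1$ shows that $(\cS,\cS^\perp)$ is a
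decomposition. Dually, so is $({}^\perp\cS,\cS)$.

If $\gl B<\infty$, the derived Nakayama functor $\nu$ is an
autoequivalence of $D^b(B\md)$ with $D\Hom(X,Y)\cong\Hom(Y,\nu X)$
([Hap1]). Hence $\nu({}^\perp\cS)=\cS^\perp$. Applying $\nu^{-1}$ to
$(\cS,\cS^\perp)$ gives the decomposition
$(\nu^{-1}\cS,{}^\perp\cS)$. \s

\subsection{Categorical resolutions}
Let $\mathcal D$ be $D^b(A\md)$ or $D^b(A\Md)$. Its perfect
subcategory $\mathcal D_{\rm perf}$ is the bounded homotopy category
of the projective modules in $A\md$ or in $A\Md$, respectively ([Z,
Propositions 3.2 and 3.3]). The conditions below are those of [Z], and
we allow admissible subcategories as in [Kuz]. We do not exclude the
case $\gl A<\infty$.

\begin{defn}\label{defres}
A {\it categorical resolution} of $\mathcal D$ consists of an
admissible subcategory $\wD$ of $D^b(\mathcal B)$, where $\mathcal B$
is an abelian category with enough projectives and finite global
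dimension, and triangle functors $\pi_*:\wD\to\mathcal D$ and
$\pi^*:\mathcal D_{\rm perf}\to\wD$, with the following properties.

$(i)$ The induced functor $\wD/\Ker\pi_*\to\mathcal D$ is an
equivalence.

$(ii)$ $\Hom(\pi^*P,X)\cong\Hom(P,\pi_*X)$, naturally in
$P\in\mathcal D_{\rm perf}$ and $X\in\wD$.

$(iii)$ The resulting unit $P\to\pi_*\pi^*P$ is an isomorphism.

\noindent The resolution is {\it weakly crepant} if also
$\Hom(X,\pi^*P)\cong\Hom(\pi_*X,P)$, naturally in $P$ and $X$. It is
{\it finite} if $\mathcal B=B\md$ (respectively $B\Md$) for an Artin
algebra $B$.
\end{defn}

\subsection{Gorenstein algebras}
An algebra $A$ is {\it Gorenstein} if $\id{}_AA$ and $\id A_A$ are
finite. The second condition says that the injective modules in $A\md$
have finite projective dimension. For such $A$, the category
$^\perp A$ consists of the finitely generated Gorenstein-projective
modules, and $A$ is {\it CM-finite} if it has only finitely many
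indecomposables up to isomorphism. Induction on $\pd L$ gives
\begin{equation}\label{ext}
\Ext^i_A(G,L)=0\qquad(i\ge1,\ G\in{}^\perp A,\ \pd L<\infty).
\end{equation}
We need the hulls of Auslander and Buchweitz.

\begin{lem}[{[ABu], [AR]}]\label{hull}
If $A$ is Gorenstein, then each $U\in A\md$ fits into an exact
sequence $0\to U\to L\to G\to0$ in $A\md$ with $\pd L<\infty$ and
$G\in{}^\perp A$.
\end{lem}

\begin{rem}\label{big}
Let $A$ be Gorenstein. The finitely presented contravariant functors
on $^\perp A$ form an abelian category of finite global dimension
([I2, 1.4.1]), whose bounded derived category is $K^b({}^\perp A)$. By
[Z, Theorem 6.2, Propositions 6.3 and 6.6], this is a weakly crepant
resolution of $D^b(A\md)$. Its Grothendieck group is free on the
indecomposables of $^\perp A$, so it is finite only if $A$ is
CM-finite. We will not use this remark.
\end{rem}

\subsection{Silting objects}
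We write $\thick V$ for the smallest thick subcategory containing $V$.
An object $V$ of $\cT$ is {\it presilting} if $\Hom(V,V[n])=0$ for
$n>0$, and {\it silting} if in addition $\thick V=\cT$. The following
case of silting reduction is used only in Proposition \ref{dg}.

\begin{lem}[{[IY, Theorem 3.7]}]\label{silt}
Let $\cT$ be Ext-finite and Krull--Schmidt, and $P$ a presilting
object. Up to additive closure, the quotient functor gives a bijection
between the silting objects $V$ of $\cT$ with $P\in\add V$ and the
silting objects of $\cT/\thick P$.
\end{lem}

\section{\bf Admissible subcategories as resolutions}

In this section $B$ is an Artin algebra of finite global dimension,
$Q$ is a projective module in $B\md$, and $A=(\End_BQ)^{op}$. We write
$F$ for the exact functor $\Hom_B(Q,-)$ and for the functors it induces
on derived categories. We fix an admissible subcategory $\wD$ of
$\cT=D^b(B\md)$ containing $Q$, and consider the condition
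\begin{equation}\label{crit}
F:\Hom_\cT(X,Q)\to\Hom_{D^b(A\md)}(FX,A)\ \text{ is bijective for all }
X\in\wD.
\end{equation}

\subsection{} We begin with finitely generated modules.

\begin{prop}\label{small}
With $\pi_*=F|_{\wD}$ and $\pi^*=Q\otimes_A-$, the category $\wD$ is a
categorical resolution of $D^b(A\md)$. It is weakly crepant if
\eqref{crit} holds.
\end{prop}

\pf The functor $F$ identifies $A\md$ with the quotient of $B\md$ by
the Serre subcategory of modules killed by $F$. By [M, Theorem 3.2], a
Serre quotient functor induces a Verdier quotient functor of bounded
derived categories. So $\cT/\Ker F\cong D^b(A\md)$.

Put $\cV=\wD^\perp$. Since ${\rm H}^nFX=\Hom(Q,X[n])$ and $Q\in\wD$, we
have $\cV\subseteq\Ker F$. The equivalence $\wD\to\cT/\cV$ takes
$\Ker\pi_*$ onto $(\Ker F)/\cV$. Hence
$$\wD/\Ker\pi_*\cong(\cT/\cV)\big/((\Ker F)/\cV)\cong\cT/\Ker F\cong
D^b(A\md),$$
and the composite is induced by $\pi_*$.

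The functor $\pi^*$ takes values in $\thick Q\subseteq\wD$. For a
bounded complex $P$ of projectives, maps out of $P$ and out of
$Q\otimes_AP$ can be computed in the homotopy categories. So the
tensor-Hom adjunction gives Definition \ref{defres}$(ii)$, and its
unit is an isomorphism in each degree.

Finally, consider the perfect complexes $P$ for which
\begin{equation}\label{natural}
F:\Hom(X,\pi^*P)\longrightarrow\Hom(FX,F\pi^*P)\cong\Hom(\pi_*X,P)
\end{equation}
is bijective for all $X\in\wD$. They form a thick subcategory. Under
\eqref{crit} it contains $A$, and hence all perfect complexes. \s

\subsection{} Now put $\cT'=D^b(B\Md)$. For a triangulated subcategory
$\cU$ of $\cT$, let $\cU'$ be the triangulated subcategory of $\cT'$
generated by the direct sums $X^{(I)}$ of copies of $X$, where
$X\in\cU$ and $I$ is any set. The notation is consistent for
$\cU=\cT$. Indeed, $\gl B<\infty$, and each projective $B$-module is a
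finite direct sum of modules $P^{(I)}$ with $P$ indecomposable
projective.

\begin{prop}\label{large}
The subcategory $\wD'$ is admissible in $\cT'$. With $\pi_*=F|_{\wD'}$
and $\pi^*=Q\otimes_A-$, it is a categorical resolution of
$D^b(A\Md)$. It is weakly crepant if \eqref{crit} holds.
\end{prop}

\pf Let $X,Y$ be bounded complexes of finitely generated modules over
any Artin algebra. Resolving $X$ by finitely generated projectives, we
see that in the derived category
\begin{equation}\label{sums}
\Hom(X^{(J)},Y^{(I)})=\prod_J\bigoplus_I\Hom(X,Y).
\end{equation}
Let $(\cU,\cV)$ be a decomposition of $\cT$. By \eqref{sums},
$\Hom(\cU',\cV')=0$. A direct sum of copies of the decomposition
triangle of $X\in\cT$ is such a triangle for $X^{(I)}$. These objects
generate $\cT'$, so $(\cU',\cV')$ is a decomposition of $\cT'$. It
follows that $\wD'$ is admissible.

The functor $\pi^*$ takes bounded complexes of projective $A$-modules
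into $\wD'$, and the three conditions of Definition \ref{defres}
follow as in Proposition \ref{small}. Assume \eqref{crit}. The
functors $F$ and $\pi^*$ commute with direct sums. So by \eqref{sums}
and Proposition \ref{small}, the map \eqref{natural} is bijective for
the pairs $(X^{(J)},P^{(I)})$ with $X\in\wD$ and $P$ a bounded complex
of finitely generated projectives. The five lemma, applied in each
variable, extends this to all of $\wD'$ and all bounded complexes of
projective $A$-modules. \s

\section{\bf Endomorphism algebras in subcategories closed under kernels}

\subsection{}
Let $\Lambda$ be an Artin algebra, and $\cX$ an additive subcategory of
$\Lambda\md$ which contains the kernel of every map between its
objects. In particular $\cX$ is closed under direct summands. By an
{\it $\cX$-submodule} we mean a submodule which belongs to $\cX$.

Let $g:X\to Y$ be a map in $\cX$ and $Y'$ an $\cX$-submodule of $Y$.
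Then $g^{-1}(Y')$ is an $\cX$-submodule of $X$, since it is isomorphic
to the kernel of a map $X\oplus Y'\to Y$. In particular the
$\cX$-submodules of $X$ are closed under finite intersections. As $X$
has finite length, there is a smallest $\cX$-submodule $\gamma X$ of
$X$ containing $\Ima f$ for all $f\in\rad\End X$. For $\cX$ closed
under submodules, this is the submodule used in [I1] and [Rin].

\begin{lem}\label{chain}
Let $X\in\cX$ and $X_i=\gamma^iX$ for $i\ge0$.

$(i)$ If $X_i\ne0$, then $X_{i+1}\ne X_i$.

$(ii)$ Every endomorphism of $X_i$ preserves $X_{i+1}$.

$(iii)$ For $j\ge i$, every radical map $X_j\to X_i$ has its image in
$X_{i+1}$.
\end{lem}

\pf Put $J=\rad\End X_i$.

$(i)$ Let $m\ge0$ be maximal with $J^m\neq0$, and take $0\ne g\in J^m$.
Then $\Ker g$ is a proper $\cX$-submodule containing $\Ima f$ for all
$f\in J$.

$(ii)$ For $g\in\End X_i$ we have $gJ\subseteq J$. So the
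$\cX$-submodule $g^{-1}(X_{i+1})$ contains $\Ima f$ for all $f\in J$,
and hence contains $X_{i+1}$.

$(iii)$ We claim that an $\cX$-submodule of $X_j$ which contains the
images of all maps $X_i\to X_j$ is equal to $X_j$. This is clear for
$j=i$. Assume it for $j$, and let $Y$ be an $\cX$-submodule of
$X_{j+1}$ containing the images of all maps $X_i\to X_{j+1}$. For any
$g:X_j\to X_{j+1}$, the inductive hypothesis gives $g^{-1}(Y)=X_j$.
Every radical endomorphism of $X_j$ can be viewed as such a map $g$,
so $Y$ contains its image. Thus $Y=X_{j+1}$, and the claim follows.

Now let $h:X_j\to X_i$ be radical. For each $g:X_i\to X_j$ we have
$hg\in J$, and so $\Ima g\subseteq h^{-1}(X_{i+1})$. By the claim,
$h^{-1}(X_{i+1})=X_j$. \s

\subsection{} We deduce Theorem 1.

\begin{thm}\label{qh}
Each $X\in\cX$ is a direct summand of some $M\in\cX$ such that
$B=(\End_\Lambda M)^{op}$ is quasi-hereditary and $\gl B$ is at most
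the length of $X$.
\end{thm}

\pf Let $n$ be the length of $X$. By Lemma \ref{chain}$(i)$, $X_n=0$.
Put $M=X_0\oplus\dots\oplus X_{n-1}$. For an indecomposable
$N\in\add M$, let $l(N)$ be the largest $i$ with $N\in\add X_i$, and
let $S_N$ be the simple top of the projective $B$-module $\Hom(M,N)$.

Let $i=l(N)$, and regard $N$ as a summand of $X_i$. By Lemma
\ref{chain}$(ii)$, $N'=N\cap X_{i+1}$ is a summand of $X_{i+1}$. So
all indecomposable summands $Y$ of $N'$ have $l(Y)>i$, and the
inclusion $N'\to N$ is a radical map. Together with Lemma
\ref{chain}$(iii)$, this gives $\Hom(Y,N')=\rad(Y,N)$ for all
indecomposable $Y\in\add M$ with $l(Y)\ge i$. Define $\Delta_N$ by the
exact sequence
\begin{equation}\label{standard}
0\longrightarrow\Hom(M,N')\longrightarrow\Hom(M,N)\longrightarrow
\Delta_N\longrightarrow0.
\end{equation}
The multiplicity of $S_Y$ in $\Delta_N$ is the length of
$\Hom(Y,N)/\Hom(Y,N')$ over $\End Y$. Therefore $\Delta_N$ has top
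$S_N$, and all composition factors $S_Y$ of $\rad\Delta_N$ have
$l(Y)<i$.

The existence of sequences \eqref{standard} with these properties is
the definition of a left strongly quasi-hereditary algebra, and such
algebras are quasi-hereditary ([Rin]). Since $\pd\Delta_N\le1$,
induction on $l(N)$ gives $\pd S_N\le l(N)+1\le n$. \s

\begin{cor}\label{perp}
Let $T\in\Lambda\md$ with $\id T\le2$. Then Theorem \ref{qh} holds for
$\cX={}^\perp T$.
\end{cor}

\pf Let $f$ be a map in $^\perp T$. For $i\ge1$ we have
$$\Ext^i(\Ker f,T)\cong\Ext^{i+1}(\Ima f,T)\cong\Ext^{i+2}(\Coker f,T)=0.$$
So $^\perp T$ is closed under kernels. \s

\section{\bf Complexes over the morphism category}

\subsection{}
The objects of $\Mor(A)$ are the maps $X=(f_X:X_1\to X_2)$ in $A\md$.
A morphism $X\to Y$ is a pair $(g_1,g_2)$ with $g_2f_X=f_Yg_1$. This
is the category of finitely generated modules over the algebra of
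triangular $2\times2$ matrices over $A$, so Theorem \ref{qh} applies to
it. A complex $X$ over $\Mor(A)$ has two components $X_1$ and $X_2$,
which are complexes of $A$-modules. For $Y\in A\md$, put
$a(Y)=(0\to Y)$ and $b(Y)=(Y\xrightarrow{1}Y)$. Taking second
components gives natural isomorphisms
\begin{equation}\label{adj}
\Hom(a(Y),X)\cong\Hom_A(Y,X_2),\qquad\Hom(X,b(Y))\cong\Hom_A(X_2,Y).
\end{equation}
They extend to the homotopy categories.

\subsection{}
In the rest of this section $A$ is Gorenstein, and $U$ is a module in
$A\md$ with $D(A_A)\in\add U$. Write $U=U^1\oplus\dots\oplus U^m$ with
$U^j$ indecomposable. By Lemma \ref{hull} we can choose exact sequences
$$0\longrightarrow U^j\longrightarrow L^j\longrightarrow G^j
\longrightarrow0,\qquad\pd L^j<\infty,\quad G^j\in{}^\perp A.$$
If $U^j$ is injective, then $\pd U^j<\infty$, and we choose $L^j=U^j$
and $G^j=0$. Put
$$W^j=(U^j\to L^j),\qquad C=a(A)\oplus W^1\oplus\dots\oplus W^m.$$
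Then $b(I)\in\add C$ for each injective $I\in A\md$. Moreover, each
$X\in\add C$ has the following properties:
\begin{equation}\label{objects}
f_X\text{ is injective},\quad X_1\in\add U,\quad\pd X_2<\infty,\quad
\Coker f_X\in{}^\perp A.
\end{equation}
Define a thick subcategory of $K^b(\add C)$ by
$$\cS=\{X\in K^b(\add C)\mid X_2\text{ is acyclic}\}.$$
The following result contains Theorem 2.

\begin{thm}\label{key}
$(i)$ The functor $X\mapsto X_1$ is a triangle-equivalence
$\cS\to K^b(\add U)$.

$(ii)$ We have $\Hom(a(A),\cS)=0$, and $\cS$ and $a(A)$ together
generate $K^b(\add C)$ as a thick subcategory.

$(iii)$ Let $X\in K^b(\Mor(A))$ with $\Hom(X,\cS)=0$. Then taking
second components gives a bijection
$$\Hom_{K^b(\Mor(A))}(X,a(A))\longrightarrow\Hom_{D^b(A\md)}(X_2,A).$$
\end{thm}

\pf $(i)$ For $X,Y\in\add C$ there is a natural exact sequence
\begin{equation}\label{homs}
0\to\Hom_A(\Coker f_X,Y_2)\to\Hom(X,Y)\to\Hom_A(X_1,Y_1)\to0.
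\end{equation}
Indeed, $(0,g_2)$ is a morphism exactly when $g_2f_X=0$. Also, for any
$g_1:X_1\to Y_1$, the map $f_Yg_1$ extends along $f_X$, because
$\Ext^1_A(\Coker f_X,Y_2)=0$ by \eqref{ext} and \eqref{objects}.

Now let $X,Y\in\cS$. By naturality, \eqref{homs} gives an exact
sequence of Hom complexes. We show that its first term is acyclic. The
complex $Y_2$ is bounded and acyclic, and its terms have finite
projective dimension. Hence so do its modules of cycles. By
\eqref{ext}, $\Hom_A(G,Y_2)$ is acyclic for every $G\in{}^\perp A$.
Since $\Coker f_X$ is a bounded complex over $^\perp A$, the Hom
complex $\Hom_A(\Coker f_X,Y_2)$ is acyclic too. Taking ${\rm H}^0$, we
see that $X\mapsto X_1$ is fully faithful on $\cS$.

For each $j$, take a finite projective resolution $P\to L^j$ in
$A\md$. By \eqref{adj} it gives a chain map $a(P)\to W^j$, and hence a
triangle
\begin{equation}\label{cone}
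a(P)\longrightarrow W^j\longrightarrow Z\longrightarrow a(P)[1]
\end{equation}
in $K^b(\add C)$. Here $Z_2$ is acyclic and $Z_1=U^j$. So the
essential image of $\cS$ is a triangulated subcategory of
$K^b(\add U)$ containing all the $U^j$. It is therefore the whole
category.

$(ii)$ By \eqref{adj}, $\Hom(a(A),Y)={\rm H}^0(Y_2)=0$ for $Y\in\cS$.
The second assertion follows from \eqref{cone}.

$(iii)$ Take a finite injective resolution $\iota:A\to I$ in $A\md$,
and let $\varphi=(0,\iota):a(A)\to b(I)$. The cone of $\varphi$ is a
bounded complex over $\add C$ whose second component is the cone of
$\iota$. So it lies in $\cS$. Consider the commutative square
$$\begin{CD}
\Hom_{K^b(\Mor(A))}(X,a(A)) @>>> \Hom_{D^b(A\md)}(X_2,A)\\
@V{\varphi_*}VV @VV{\iota_*}V\\
\Hom_{K^b(\Mor(A))}(X,b(I)) @>>> \Hom_{D^b(A\md)}(X_2,I).
\end{CD}$$
The left map is bijective because $\Hom(X,\cS)=0$. The right map is
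bijective because $\iota$ is a quasi-isomorphism. The bottom map is
bijective by \eqref{adj}, since maps into a bounded complex of
injectives are the same in the homotopy category and in the derived
category. Hence the top map is bijective. \s

\section{\bf Main results}

\subsection{} We put the pieces together.

\begin{thm}\label{main}
Let $A$ be a Gorenstein Artin algebra. Then there are a
quasi-hereditary Artin algebra $B$ and admissible subcategories
$\wD\subseteq D^b(B\md)$ and $\wD'\subseteq D^b(B\Md)$ which are weakly
crepant categorical resolutions of $D^b(A\md)$ and $D^b(A\Md)$,
respectively.
\end{thm}

\pf Apply Theorem \ref{qh} to $D(A_A)$ in $\cX=A\md$. We get a module
$U$ with $D(A_A)\in\add U$ such that $(\End_AU)^{op}$ is
quasi-hereditary. Form $C$ and $\cS$ as in \S5. By Theorem
\ref{key}$(i)$ and \eqref{proj}, $\cS$ is generated by an exceptional
sequence.

Apply Theorem \ref{qh} again, now to $C$ in $\cX=\Mor(A)$. We get
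$M\in\Mor(A)$ with $C$ as a summand such that $B=(\End M)^{op}$ is
quasi-hereditary. Use \eqref{proj} to identify $\cT=D^b(B\md)$ with
$K^b(\add M)$, which contains $K^b(\add C)$ as a full subcategory. The
object $a(A)$ becomes a projective $B$-module $Q$ with
$(\End_BQ)^{op}=A$. By \eqref{adj}, the functor $F=\Hom_B(Q,-)$ becomes
$X\mapsto X_2$. Put
$$\wD={}^\perp\cS\subseteq\cT.$$
This subcategory is admissible by Lemma \ref{adm}. It contains $Q$ by
Theorem \ref{key}$(ii)$, and it satisfies \eqref{crit} by Theorem
\ref{key}$(iii)$. Propositions \ref{small} and \ref{large} finish the
proof. \s

\subsection{} The Gorenstein hypothesis is necessary in the following
sense.

\begin{thm}\label{converse}
Let $A$ be an Artin algebra. If $D^b(A\md)$ or $D^b(A\Md)$ has a weakly
crepant categorical resolution, then $\id{}_AA<\infty$. Consequently,
the following are equivalent.

$(i)$ $A$ is Gorenstein.

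$(ii)$ $D^b(A\md)$ and $D^b(A^{op}\md)$ have finite weakly crepant
categorical resolutions.

$(iii)$ $D^b(A\Md)$ and $D^b(A^{op}\Md)$ have finite weakly crepant
categorical resolutions.
\end{thm}

\pf Let $\wD\subseteq D^b(\mathcal B)$ be a weakly crepant resolution.
There is $X\in\wD$ with $\pi_*X\cong A/\rad A$. Then
$$\Ext^n_A(A/\rad A,A)\cong\Hom_{D^b(\mathcal B)}(X,\pi^*A[n]).$$
This vanishes for large $n$, since $\mathcal B$ has finite global
dimension. Hence $\id{}_AA<\infty$. The equivalences follow by applying
this and Theorem \ref{main} to $A$ and $A^{op}$. \s

The Gorenstein symmetry conjecture would allow one to omit $A^{op}$
here. A proof of that conjecture has been announced in [Li]; we do not
rely on it.

\subsection{} In low dimension the resolution has exactly the form
found in [Z] for CM-finite algebras.

\begin{thm}\label{dimtwo}
Let $A$ be an Artin algebra with $\id{}_AA\le2$. Then there is
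$M\in{}^\perp A$ with $A$ as a direct summand such that
$B=(\End_AM)^{op}$ is quasi-hereditary, $\gl B$ is at most the length
of $_AA$, and $D^b(B\md)$ and $D^b(B\Md)$ are weakly crepant
categorical resolutions of $D^b(A\md)$ and $D^b(A\Md)$, respectively.
\end{thm}

\pf Corollary \ref{perp}, with $T=X=A$, provides $M$. Take
$Q=\Hom_A(M,A)$ and $\wD=D^b(B\md)$ in \S3. Under \eqref{proj}, $F$ is
the canonical functor $K^b(\add M)\to D^b(A\md)$. Since
$M\in{}^\perp A$, the map in \eqref{crit} is bijective for all shifts
of $M$, and hence for all objects of $K^b(\add M)$. Now apply
Propositions \ref{small} and \ref{large}. \s

For instance, this covers all cluster-tilted algebras, which have
self-injective dimension at most $1$ by [KR]. The bound $2$ cannot be
raised.

\begin{exm}\label{sharp}
Let $k$ be an algebraically closed field. Let $A_1$ be the $k$-algebra
with two vertices, arrows $x,z:1\to2$ and $y:2\to1$, and relations
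$yx=0=zy$, where paths are composed from right to left. This is a
well-known algebra of global dimension $3$ (cf. [Hap2]). It has the
basis $e_1,e_2,x,y,z,yz,xy,xyz$. So the Euler form takes the value
$2(m+n)^2$ on $m[A_1e_1]+n[A_1e_2]$. It never takes the value $1$,
and thus $D^b(A_1\md)$ has no exceptional object.

The algebra $A=A_1\times k[t]/(t^2)$ is Gorenstein, with $\id{}_AA=3$
and $\gl A=\infty$. Let $\wD$ be any weakly crepant resolution of
$D^b(A\md)$. The restriction $j$ of $\pi^*$ to $D^b(A_1\md)$ is fully
faithful. It is both left and right adjoint to the $A_1$-component $p$
of $\pi_*$. So both orthogonals of the image of $j$ equal $\Ker p$, and
$\wD\cong D^b(A_1\md)\times\Ker p$. An exceptional object of $\wD$ is
indecomposable, so it must lie in $\Ker p$. Hence $\wD$ is not
generated by an exceptional sequence, and it is not the bounded derived
category of a quasi-hereditary algebra.
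\end{exm}

\subsection{} We describe the category $\wD$ of Theorem \ref{main} more
closely. For a dg $R$-algebra $\Gamma$, let $D^b(\Gamma)$ be the
subcategory of $D(\Gamma)$ of dg modules whose total cohomology has
finite length over $R$, and put ${\rm per}\,\Gamma=\thick\Gamma$. We
say that $\Gamma$ is {\it proper} if $\Gamma\in D^b(\Gamma)$, and {\it
connective} if ${\rm H}^n\Gamma=0$ for $n>0$. A proper connective
$\Gamma$ has {\it finite global dimension} if
$D^b(\Gamma)={\rm per}\,\Gamma$.

\begin{prop}\label{dg}
The category $\wD$ constructed in Theorem \ref{main} has a silting
object $V$ with $\pi^*A\in\add V$, and $\pi_*V$ is a
Gorenstein-projective generator of $A\md$. The dg algebra
$\Gamma=({\rm R}\!\End_BV)^{op}$ is proper, connective and of finite
global dimension, and $\wD\cong D^b(\Gamma)$.
\end{prop}

\pf The object $M$ is silting in $\cT=K^b(\add M)$, and $C\in\add M$.
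So $\cT/\thick C$ has a silting object by Lemma \ref{silt}. By Theorem
\ref{key}$(ii)$, the equivalence $\wD\cong\cT/\cS$ induces
$\wD/\thick(\pi^*A)\cong\cT/\thick C$. Applying Lemma \ref{silt} to the
presilting object $\pi^*A$ of $\wD$, we obtain $V$.

The two adjunctions give ${\rm H}^n(\pi_*V)=0$ and
$\Hom(\pi_*V,A[n])=0$ for $n>0$. Since $D(A_A)$ has a finite projective
resolution, the latter implies
$$D{\rm H}^{-n}(\pi_*V)\cong\Hom(\pi_*V,D(A_A)[n])=0\qquad(n>0).$$
So $\pi_*V$ is a module in $^\perp A$, and
$A\cong\pi_*\pi^*A\in\add\pi_*V$.

As $V$ is presilting and $\cT$ is Ext-finite, $\Gamma$ is connective
and proper. Since $V$ is compact in $D(B\Md)$, the functor
$V\otimes^{\rm L}_\Gamma-:D(\Gamma)\to D(B\Md)$ is fully faithful and
preserves direct sums ([K]). Its image is the localizing subcategory
generated by $V$, and it takes ${\rm per}\,\Gamma$ onto
$\thick V=\wD$.

It remains to show that each $N\in D^b(\Gamma)$ is perfect. Put
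$X=V\otimes^{\rm L}_\Gamma N$. Choose a triangle
$Y'\to B\to Y\to Y'[1]$ in $\cT$ with $Y'\in{}^\perp\wD$ and
$Y\in\wD$. As $Y'$ is compact and left orthogonal to all shifts of $V$,
it is left orthogonal to all shifts of $X$. Hence
$\bigoplus_n{\rm H}^nX\cong\bigoplus_n\Hom(Y,X[n])$. This has finite
length, because $Y\in\thick V$ and $\Hom(V,X[n])={\rm H}^nN$. Since
$\gl B<\infty$, the complex $X$ is compact. So $N$ is compact, that is,
$N\in{\rm per}\,\Gamma$. \s

\subsection{} Finally, over a perfect field the resolution satisfies
the geometric smoothness condition of [Kuz].

\begin{cor}\label{geom}
Let $A$ be a finite-dimensional Gorenstein algebra over a perfect field
$k$. Then $D^b(A\md)$ has a weakly crepant categorical resolution which
is equivalent to an admissible subcategory of $D^b({\rm coh}\,Y)$, for
a smooth projective $k$-scheme $Y$.
\end{cor}

\pf The algebra $B$ of Theorem \ref{main} is finite-dimensional, and
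$B/\rad B$ is separable over $k$. For such an algebra, Orlov [O,
Theorem 5.3] constructs a smooth projective scheme $Y$ and a fully
faithful triangle functor from the perfect complexes over $B$ to
$D^b({\rm coh}\,Y)$. As $B$ is quasi-hereditary, its perfect complexes
make up $D^b(B\md)$, and the image is admissible by Lemma \ref{adm}.
An admissible subcategory of an admissible subcategory is admissible,
so the assertion holds for $\wD$. \s

\end{document}
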